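\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Multizeta values that are polynomials in zeta values]{Anderson--Thakur polynomials and the multizeta values that are polynomials in Carlitz zeta values}
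\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Euler found that some multiple zeta values can be written in terms of single ones. Sometimes one term suffices, as in $\zeta(2,1)=\zeta(3)$. More often products are needed: Zagier \cite{Za}, for example, expressed $\zeta(2,\dots,2,3,2,\dots,2)$ as a combination of odd zeta values multiplied by even powers of $\pi$. It is not known which multiple zeta values are polynomials in zeta values.

We study this question for $A=\FF_q[\theta]$, with fraction field $K$. Call a positive integer \emph{even} if it is divisible by $q-1$, and \emph{odd} otherwise. Carlitz introduced the zeta values $\zeta_A(k)$ and proved that $\zeta_A(k)\in K\tpi^k$ for even $k$, where $\tpi$ is the Carlitz period. Thakur \cite{T1} defined the multizeta values $\zeta_A(s_1,\dots,s_r)$. Anderson and Thakur \cite{AT1,AT2} realized all these numbers as periods, using the polynomials that now carry their names.

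A multizeta value of weight $w$ is \emph{zeta-like} if it lies in $K\zeta_A(w)$. Lara Rodr\'iguez and Thakur \cite{LRT} proved or conjectured many such evaluations. Chang, Papanikolas and Yu \cite{CPY} gave a criterion for them and showed that $s_2,\dots,s_r$ must be even, and Kuan and Lin \cite{KL} found more candidates by computer. Chen \cite{Chen} then proved that the conjectured families of arbitrary depth are zeta-like, with exact ratios. Later Le and Ngo Dac \cite{LN} determined the zeta-like values of weight at most $q^2$, and Chung, Ngo Dac and Pellarin \cite{CNP} extended one of Chen's families to other curves.

Less is known once products are allowed. Mishiba \cite{Mi1,Mi2} proved algebraic independence results for the tuples $(n,n)$ and for certain tuples with distinct odd entries. The basis theorem of \cite{CCM,IKLNP} allows one to test a given tuple, but it does not say which tuples pass the test.

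In this paper we prove the following.
\begin{enumerate}
\item For every $q$, a system of inequalities on base $q$ digits defines a class of tuples that we call admissible. An admissible tuple with one odd entry has an evaluation of Zagier's type, wherever that entry stands (Theorems \ref{evaluation} and \ref{explicit}). Chen's tuples are admissible, and in them only the first entry can be odd.
\item For every $q$, a multizeta value is either a polynomial over $K$ in Carlitz zeta values or transcendental over the field that they all generate. In the first case the tuple has at most one odd entry, or else is constant of depth less than the characteristic. For tuples of these shapes, finitely many orders of vanishing decide between the two cases (Theorem \ref{main}).
\item When $q$ is prime, the polynomial values are exactly those of the admissible tuples of these two shapes (Theorem \ref{prime}). This classifies them in every weight and depth.
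\end{enumerate}
The third statement is false for $q=4$ (Remark \ref{four}). For non-prime $q$ we have the criterion in (2), but no closed description by digits.

Our method is to interpolate the partial sums of a multizeta value by an analytic function built from Anderson--Thakur polynomials. A polynomial evaluation forces this function to vanish at one point to order at least the weight, and we compute the order from the digits. Section \ref{prelim} fixes notation and Section \ref{local} carries out this computation. The evaluations are proved in Section \ref{eval}. The converse is proved in Section \ref{converse} by Mahler's method, which Denis first applied to Carlitz zeta values (see \cite{Fe}).

\section{Preliminaries for multizeta values}\label{prelim}

\subsection{Notation}\leavevmode

\smallskip
\begin{tabular}{r@{\ $=$\ }p{4.4in}}
$q$ & a power of the prime $p$.\\
$A_{d+}$ & the set of monic polynomials of degree $d$.\\
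$K_\infty$ & $\FF_q(\!(1/\theta)\!)$, with degree function $\deg$.\\
$\CC_\infty$ & the completion of an algebraic closure of $K_\infty$.\\
$\oK$ & the algebraic closure of $K$ in $\CC_\infty$.\\
$\ell_d$ & $\prod_{i=1}^{d}(\theta-\theta^{q^i})$.\\
$D_d$ & $\prod_{i=0}^{d-1}(\theta^{q^d}-\theta^{q^i})$.\\
$\dig(n)$ & the sum of the base $q$ digits of $n$.\\
$\cF$ & $\oK(\zeta_A(1),\zeta_A(2),\dots)$.
\end{tabular}
\smallskip

The \emph{terms} of a $q$-adic integer are the powers of $q$ in its expansion, each repeated as often as its digit indicates. A tuple $\fs=(s_1,\dots,s_r)$ of positive integers has partial weights $w_i=s_1+\dots+s_i$ and weight $w=w_r$. The constant tuple $(a,\dots,a)$ of depth $r$ is written $\{a\}^r$.

\subsection{Multizeta values}\label{sums}
Put $S_d(k)=\sum_{c\in A_{d+}}c^{-k}$ and
\[
S_{<d}(\fs)=\sum_{d>d_1>\dots>d_r\ge0}S_{d_1}(s_1)\cdots S_{d_r}(s_r),\qquad
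\zeta_A(\fs)=\lim_{d\to\infty}S_{<d}(\fs).
\]
Both equal $1$ for the empty tuple. By \cite{T2}, $S_d(k)\ne0$ and $\deg S_d(k)$ decreases strictly with $d$. Hence $\zeta_A(\fs)$, and $S_{<d}(\fs)$ for $d\ge r$, are nonzero of degree $\sum_i\deg S_{r-i}(s_i)$. For prime $q$ one has, again by \cite{T2},
\begin{equation}\label{degS}
\deg S_d(k)=-\sum_{j=1}^{d}\bigl(k+\mu_j(k)\bigr),
\end{equation}
where $\mu_j(k)$ is the sum of the $j(q-1)$ smallest terms of $-k$. We also use two formulas recalled in \cite[\S5]{LRT}:
\begin{equation}\label{known}
S_{<d}(q^n-1)=\frac{\ell_{d+n-1}}{\ell_n\ell_{d-1}^{q^n}},\qquad
S_d\Bigl(q^n-\sum_i q^{k_i}\Bigr)=\frac1{\ell_d^{q^n}}\prod_i\Bigl(\frac{\ell_{d+n-k_i-1}}{\ell_{n-k_i-1}}\Bigr)^{q^{k_i}}.
\end{equation}
In the first, $d,n\ge1$. In the second there are fewer than $q$ exponents $k_i$, with $0\le k_i<n$.

\subsection{Anderson--Thakur polynomials}\label{AT}
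Define $\beta_i,h_k\in K[x]$ by
\[
\beta_i=\frac1{D_i}\prod_{j=1}^{i}(\theta^{q^i}-x^{q^j}),\qquad
\sum_{k\ge1}h_k\xi^{k-1}=\Bigl(1-\sum_{i\ge0}\beta_i\xi^{q^i}\Bigr)^{-1}.
\]
Thus $h_k$ is the Anderson--Thakur polynomial $H_{k-1}$, divided by a Carlitz factorial, with $(t,\theta)$ renamed $(\theta,x)$. We have $\deg_xh_k<kq/(q-1)$ and $S_d(k)=h_k(\theta^{q^d})/\ell_d^k$ \cite{AT1}. This rests on Carlitz's formula
\[
e_d(\xi):=\xi\prod_{c\ne0,\ \deg c<d}(1-\xi/c)=\sum_i\beta_i(\theta^{q^d})\,\ell_d^{1-q^i}\xi^{q^i}.
\]
The polynomial $e_d$ takes the value $\ell_d$ on $A_{d+}$, and
\begin{equation}\label{erec}
e_{d+1}=e_d-\ell_d^{1-q}e_d^q,\qquad
\frac{\xi}{e_d(\xi)}=1+\sum_{k\text{ even}}S_{<d}(k)\xi^k .
\end{equation}

\subsection{Results from transcendence theory}\label{trans}
We need three theorems.

(a) (Chang--Yu \cite{CY}) The number $\tpi$ and the numbers $\zeta_A(k)$, for odd $k$ prime to $p$, are algebraically independent over $\oK$.

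(b) (Chang \cite{Cha}) The $\oK$-algebra generated by the multizeta values is graded by weight.

(c) (Fernandes \cite[Th\'eor\`eme 1.1]{Fe}) Let $f$ be a vector of convergent power series in $u$ over $K$, with $f(u^q)=C(u)f(u)$ for an invertible matrix $C$ over $K(u)$. Let $\alpha\in\oK$ satisfy $0<|\alpha|<1$, and suppose that no $\alpha^{q^n}$, $n\ge0$, is a pole of $C$ or $C^{-1}$. Then the transcendence degree of $f(\alpha)$ over $K$ equals that of $f$ over $K(u)$.

\subsection{Admissible tuples}
For $k\ge1$ put
\[
\Lambda(k)=\max_{j\ge0}\ p^{-j}q^{\,1+\lfloor \dig(p^jk-1)/(q-1)\rfloor}.
\]
The expression is unchanged when $p^j$ is multiplied by $q$, so for prime $q$ only $j=0$ is needed. For $d\ge0$ let
\[
N_d(k)=\text{the least multiple of $q^d\Lambda(k)$ that is at least $k$}.
\]

\begin{definition}
A tuple $\fs$ is \emph{admissible} if
\[
s_1+\dots+s_k\le N_{k-j}(s_j)\qquad\text{for all }1\le j\le k\le r .
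\]
\end{definition}

\section{Investigation into Anderson--Thakur series}\label{local}

\subsection{Interpolating the partial sums}
Let $z$ be a variable and put $x=-z^{1-q}$. Fix $z_0$ with $x(z_0)=\theta$, and put $z_d=z_0^{q^d}$ for every integer $d$. For a function $\varphi$ write $\varphi^{[d]}(z)=\varphi(z^{q^d})$. With the matching choice of $\tpi$, the function
\[
y=\tpi z^q\prod_{j\ge1}(1-\theta/x^{q^j})
\]
is analytic for $|z|<1$. It satisfies $y=(\theta-x^q)y^{[1]}$ and $y(z_d)=1/\ell_d$ for $d\ge0$. Hence $\sigma(k):=h_ky^k$ vanishes at $z=0$ and takes the value $S_d(k)$ at $z_d$.

The following is the period matrix of \cite{AT2}, viewed in its other variable. Let $E_{ik}$, $0\le i,k\le r$, be the matrix units, and put
\[
M=\sum_{j=1}^r\sigma(s_j)E_{j-1,j},\qquad
U=\cdots(1+M^{[2]})(1+M^{[1]})(1+M),\qquad Z=U^{-1}U(z_0).
\]
For $i\le k$ the entry $Z_{ik}$ depends only on $(s_{i+1},\dots,s_k)$, and we denote it by $Z(s_{i+1},\dots,s_k)$. We have $Z^{[1]}=(1+M)Z$, that is,
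\begin{equation}\label{Zrec}
Z(\fs)^{[1]}-Z(\fs)=\sigma(s_1)Z(s_2,\dots,s_r).
\end{equation}
So $Z(\fs)$ takes the value $S_{<d}(\fs)$ at $z_d$ for $d\ge0$, and the value $\zeta_A(\fs)$ at $0$.

Put $V_d=Z(z_d)$. Modulo $1/\theta$ we have $V_{d+1}\equiv1+\sum E_{j-1,j}$ for $d\ge0$. Therefore all entries of $V_{d+1}^{-1}$ on or above the diagonal have degree $0$.

We expand functions at $z_0$ in the parameter $\ep=\theta-x$, and write $\ord$ for the order in $\ep$. Our first aim is to find the order of
\[
\rho_d(k)=\sigma(k)^{[d]}-S_d(k).
\]
Let $e(\xi)=\sum_i\beta_iy^{q^i-1}\xi^{q^i}$, which specializes to $e_d$ at $z_d$. By \eqref{erec},
\begin{equation}\label{efun}
e^{[1]}=e-y^{q-1}e^q,\qquad \frac{\xi}{e(\xi)}=1+\sum_{k\text{ even}}Z(k)\xi^k .
\end{equation}
In particular $Z(k)\in y^kK[x]$ for even $k$. Below, $[Y^n]$ denotes the coefficient of $Y^n$.

\begin{lemma}\label{CT}
Put
\[
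f=\frac{Y}{\ep y}+\sum_{n\ge1}\frac{\prod_{j=1}^{n-1}(\theta-x^{q^j})}{\ell_n\,y}\,Y^{q^n}\ \in K(\!(Y)\!)(\!(\ep)\!).
\]
Then $\rho_d(k)=-\sum_{c\in A_{d+}}[Y^0](f+c)^{-k}$.
\end{lemma}

\begin{proof}
We have $y=\prod_{j\ge1}(\theta-x^{q^j})/(\theta-\theta^{q^j})$ in $K[[\ep]]$, and $\ord\beta_i\ge q^i$ for $i\ge1$. So $e(c)$ converges in $K[[\ep]]$ for $c\in A$, and $e(c)\equiv c$ modulo $\ep$. By \eqref{efun}, $e^{[d]}=P_d\circ e$ for an $\FF_q$-linear polynomial $P_d$ of degree $q^d$ and derivative $1$.

Let $\deg c<d$. Then $e^{[d]}(c)$ has positive order, so by \eqref{efun} all the $e^{[n]}(c)$ with $n\ge d$ have the same order. But $e^{[n]}(c)\equiv e_n(c)=0$ modulo $\ep^{q^n}$. Hence $e^{[d]}(c)=0$, and these $e(c)$ are the roots of $P_d$.

For $c\in A_{d+}$, the equation $e^{[d+1]}(c)=0$ shows that $y^{[d]}e^{[d]}(c)$ lies in $\FF_q$. Its value at $\ep=0$ is $1$. Consequently
\[
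\sum_k\sigma(k)^{[d]}\xi^{k-1}=\frac{y^{[d]}}{1-y^{[d]}e^{[d]}(\xi)}=\frac1{P_d(e(c-\xi))}=\sum_{c'\in A_{d+}}\frac1{e(c'-\xi)} .
\]
Let $g=\sum g_nY^{q^n}$ be the compositional inverse of $e$. A change of variable in the residue gives $\xi/e(\xi)=\sum_{j\ge0}\xi^j\,[Y^0]g^{-j}$, where only multiples $j$ of $q-1$ occur. Substituting this above, we get
\[
\rho_d(k)=-\sum_{c\in A_{d+}}\sum_{j\ge k}\binom{-k}{j-k}c^{j-k}\,[Y^0]g^{-j}.
\]
Finally, $Z(q^n-1)=[Y^0](g/g^{q^n})=g_n$ for $n\ge1$, so \eqref{known} gives $f=g(Y/\ep y)$. Rescaling $Y$ does not change constant terms.
\end{proof}

Let $\bar k\in\{1,\dots,q-1\}$ be the residue of a positive integer $k$ modulo $q-1$, and put $\bar0=0$. Let $N^{(u)}$ be the sum of the $u$ largest terms of $N$, with $N^{(u)}=0$ for $u\le0$.

\begin{theorem}\label{order}
Let $k\ge1$, $d\ge0$ and $N=N_d(k)$.

$(a)$ We have $\ord\rho_d(k)\ge N$.

$(b)$ If $q$ is prime, the coefficient of $\ep^N$ in $\rho_d(k)$ is nonzero of degree $-N-\sum_{j\ge1}b_j$. Here $u_j=(j-d-1)(q-1)+\bar k$ and
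\[
b_j=\begin{cases}k+\mu_j(k)-N^{(u_j)}&\text{if }u_j<\dig(N),\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

As in the proofs of \eqref{degS}, which go back to Carlitz and Diaz-Vargas, the idea in (b) is that a greedy choice of digits gives a unique dominant term.

\begin{proof}
Since $\rho_d(pk)=\rho_d(k)^p$ and $N_d(pk)=pN_d(k)$, we may assume that the maximum defining $\Lambda(k)$ is attained at $j=0$. Write $q^d\Lambda(k)=q^\kappa$ and $m=N-k$. Then $0\le m<q^\kappa$, and the terms of $m$ are the terms of $-k$ below $q^\kappa$.

\smallskip
\noindent\textbf{Step 1. The lower bound.}
Since $\ep(f+c)\equiv Y$ modulo $\ep$, we have $(f+c)^{-N}=\ep^N(Y^{-N}+O(\ep^{q^\kappa}))$. Also $(f+c)^m$ has order $-m>-q^\kappa$. Lemma \ref{CT} therefore gives
\[
\rho_d(k)\equiv-\ep^N\sum_{c\in A_{d+}}[Y^N](f+c)^m\pmod{\ep^{N+1}} .
\]
Write $(f+c)^m=\prod_t(f^t+c^t)$, where $t$ runs over the terms of $m$. In each factor choose either $c^t$ or a power of $Y$. Each $c^t$ is an affine function of the $d$ free coefficients of $c$, so the sum over $c$ vanishes unless $c^t$ is chosen at least $d(q-1)$ times. For a contribution to $Y^N$, the number of such choices is congruent to $m-N=-k$ modulo $q-1$. It is thus at least
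\[
\delta=d(q-1)+q-1-\bar k .
\]
Let $q^v$ be the smallest term of $N$. The addition $(k-1)+m=N-1$ has no carries, and $\dig(k-1)=(\kappa-d-1)(q-1)+\bar k-1$. Hence the number of powers of $Y$ chosen is at most
\[
\dig(m)-\delta=\dig(N)+(q-1)(v-\kappa).
\]
For $n\le v$, a representation of $N$ as a sum of powers of $q$ that uses $q^n$ has at least $1+\dig(N-q^n)=\dig(N)+(q-1)(v-n)$ summands. So only powers $Y^{q^n}$ with $n\ge\kappa$ contribute. For these $n$, the coefficient of $Y^{q^n}$ in $f^t$ is $(\theta^t-\theta^{q^n})^{-1}+O(\ep)$. This proves (a), and shows that the coefficient of $\ep^N$ is $-P$, where
\[
P=\sum_{c\in A_{d+}}[Y^N]\prod_t\Bigl(c^t+\sum_{n\ge\kappa}\frac{Y^{q^n}}{\theta^t-\theta^{q^n}}\Bigr).
\]

\noindent\textbf{Step 2. Expansion of $P$ for prime $q$.}
Write $c=\sum c_h\theta^h$ and $G_h=\sum_{n\ge\kappa}(Y/\theta^{h+1})^{q^n}$. The factor indexed by $t$ is $\sum_{h\ge0}(c_h-G_h)\theta^{ht}$. So $P$ is a sum, over the decompositions $m=\sum m_h$ without carries, of nonzero $\FF_p$-multiples of
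\[
\theta^{\sum hm_h}\sum_c[Y^N]\prod_h(c_h-G_h)^{\alpha_h},\qquad \alpha_h=\dig(m_h).
\]
By the count in Step 1, products containing the factor $Y^{q^{\kappa-1}}$ contribute nothing. We may therefore let $G_h$ start at $n=\kappa-1$ and then replace $G_h^q$ by $G_h$. This replaces $\alpha_h$ by $\bar\alpha_h$. Summing over $c$ and extracting $Y^{n_h}$ from the $h$-th factor, we find that $P$ is a sum of nonzero $\FF_p$-multiples of
\[
\theta^{-N-\sum_{j\ge1}B_j},\qquad B_j=\sum_{h\ge j}(n_h-m_h).
\]
The sum is over the families $(m_h,n_h)$ with $q^\kappa\mid n_h$, $\sum n_h=N$, and
\[
\bar\alpha_h=q-1,\ n_h=0\ \ (h<d),\qquad \dig(n_d)\le\bar\alpha_d,\qquad \dig(n_h)=\bar\alpha_h\ \ (h>d).
\]
Reduction modulo $q-1$ gives $\bar\alpha_d-\dig(n_d)\ge q-1-\bar k$. In particular $\dig(n_d)\le\bar k$.

\smallskip
\noindent\textbf{Step 3. The dominant term.}
We claim that $B_j\ge b_j$ for all $j$.

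Suppose that $u_j<\dig(N)$. Then $m$ has more than $j(q-1)$ terms, and
\[
B_j=k+\sum_{h<j}m_h-\sum_{h<j}n_h .
\]
The last sum has digit sum at most $\max(u_j,0)$, so it is at most $N^{(u_j)}$. If it is smaller, it is smaller by at least $q^\kappa>m$, and $B_j>b_j$. If it is equal, then $\sum_{h<j}m_h$ has at least $j(q-1)$ terms. In that case $B_j\ge b_j$, with equality only when $\sum_{h<j}m_h=\mu_j(k)$.

Suppose that $u_j\ge\dig(N)$, so that $j>d$. Then $B_j>0$ unless $n_h=m_h=0$ for all $h\ge j$. This proves the claim.

Let $J$ be the largest integer with $u_J<\dig(N)$; note that $J\ge d$. Equality for all $j$ means that $\sum_{h<j}m_h=\mu_j(k)$ and $\sum_{h<j}n_h=N^{(u_j)}$ for $j\le J$, and that $m_J,n_J$ take what remains. This determines one family. It satisfies the conditions of Step 2, because $\alpha_h=q-1$ for $h<J$ and $\bar\alpha_J=\dig(N)-u_J$. This proves (b).
\end{proof}

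\begin{theorem}\label{orderZ}
For every tuple $\fs$ we have
\[
\ord Z(\fs)\ge\min_{1\le j\le r}N_{r-j}(s_j),
\]
with equality if $q$ is prime.
\end{theorem}

\begin{proof}
Let $N$ be the minimum. Put $C_d=V_{d+1}^{-1}\bigl(\sum_j\rho_d(s_j)E_{j-1,j}\bigr)V_d$. Then $1+M^{[d]}=V_{d+1}(1+C_d)V_d^{-1}$, and so
\begin{equation}\label{product}
Z^{-1}=\cdots(1+C_2)(1+C_1)(1+C_0).
\end{equation}
All entries of $C_d$ have positive order. Since $(V_d)_{jr}=0$ for $d<r-j$, those in the last column have order at least $N$. Hence, modulo $\ep^{N+1}$,
\[
Z(\fs)\equiv-\sum_{j=1}^r\sum_{d\ge r-j}(V_{d+1}^{-1})_{0,j-1}\,\rho_d(s_j)\,S_{<d}(s_{j+1},\dots,s_r).
\]
This gives the inequality.

Let $q$ be prime. The pairs $(j,d)$ that contribute to $\ep^N$ are those with $N_d(s_j)=N$. Such a pair contributes an element of degree
\[
-N-\sum_ib_i+\sum_{h>j}\deg S_{r-h}(s_h).
\]
Take the contributing pair with $j$ largest and $d=r-j$. Any other has $j'\le j$ and $d'>d$; mark its data with a prime. Then $u_i'<u_i$ for all $i$.

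Let $i>d$. If $u_i<\dig(N)$, then $N^{(u_i)}-N^{(u_i')}$ is at least the smallest term of $N$, which exceeds $N-s_{j'}$. Hence
\[
b_i'>N-N^{(u_i)}\ge b_i .
\]
Otherwise $b_i=0\le b_i'$. Since also $b'_{d+1}>0$, we get $\sum_{i>d}b_i'>\sum_{i>d}b_i$.

If $j'=j$, then $b_i'=b_i$ for $i\le d$. If $j'<j$, then the second degree has the further summand $\deg S_d(s_j)$, which equals $-\sum_{i\le d}b_i$ by \eqref{degS}. In both cases the chosen pair has strictly larger degree. So the coefficient of $\ep^N$ is nonzero.
\end{proof}

For arbitrary $q$ a weaker upper bound will suffice.

\begin{lemma}\label{upper}
We have $\ord Z(\fs)\le qs_r$. If $s_r$ is even, then $\ord Z(\fs)\le qs_r/(q-1)$.
\end{lemma}

\begin{proof}
Put $\eta=\ep/\theta$ and $O=\FF_q[[1/\theta]]$, and reduce $O[[\eta]]$ modulo $1/\theta$. Then $y\equiv(1-\eta)^{-q/(q-1)}$ and $\beta_i,h_k\in O[\eta]$. If $Q\in O[\eta]$ has degree $n$, then $Q^{[d]}\in\theta^{n(q^d-1)}O[\eta]$, while $y^{[d]}\in\ell_d^{-1}O[[\eta]]$. Thus
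\begin{equation}\label{small}
(Qy^k)^{[d]}\equiv0\qquad\text{if }d\ge1\text{ and }n<kq/(q-1).
\end{equation}
It follows that $U\equiv1+M$ and $Z(\fs)\equiv\pm\sigma(s_1)\cdots\sigma(s_{r-1})(1-\sigma(s_r))$. Each $\sigma(s_i)$ has constant term $1$. So $\ord Z(\fs)$ is at most the order of the reduction of $y^{-k}-h_k$, where $k=s_r$. For even $k$ this reduction is a polynomial of degree $kq/(q-1)$. In general it divides the reduction of $y^{-k(q-1)}-h_k^{q-1}$, a polynomial of degree $kq$.
\end{proof}

\section{Main result on evaluations by zeta values}\label{eval}

\begin{definition}
A tuple $\fs$ is \emph{split} if
\[
\ord Z(s_i,\dots,s_k)\ge s_i+\dots+s_k
\]
for all $1\le i\le k\le r$ such that either $k=r$ or one of $s_{k+1},\dots,s_r$ is odd.
\end{definition}

By \eqref{product} and Theorem \ref{order}(a), this condition can be checked by a finite computation in $K[\ep]/(\ep^w)$. It is unchanged when $\fs$ is multiplied by $p$.

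\begin{theorem}\label{evaluation}
Let $q$ be arbitrary. Every admissible tuple is split, and for a split tuple $\fs$ the following hold.

$(a)$ If all entries are even, then $\zeta_A(\fs)\in K\zeta_A(w)$.

$(b)$ If $s_j$ is the only odd entry, then there are $\gamma_i\in K^\times$ with
\[
\zeta_A(\fs)=\sum_{i=0}^{j-1}\gamma_i\,\tpi^{w_i}\zeta_A(w-w_i).
\]

$(c)$ If $\fs=\{a\}^r$ with $r<p$, then $\zeta_A(\fs)\in K[\zeta_A(a),\zeta_A(2a),\dots,\zeta_A(ra)]$.
\end{theorem}

The coefficients are computed by repeated division with remainder, as in the proof of the next lemma.

\begin{lemma}\label{depthone}
Let $\varphi\in y^nK[x]$ vanish at $z=0$, and put $F=\sum_{d\ge0}\varphi^{[d]}$. If $\ord(F(z_0)-F)\ge n$, then $c=F(z_0)/\zeta_A(n)$ lies in $K$, and
\[
F(z_0)-F=cZ(n)+T
\]
for some $T\in y^nK[x]$ vanishing at $z=0$.
\end{lemma}

\begin{proof}
For $Q\in K_\infty[x]$ of degree less than $nq/(q-1)$, put $\Sigma Q=\sum_{d\ge0}(Qy^n)^{[d]}$. If $Q=\ep^nR+Q'$ with $\deg_xQ'<n$, then
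\[
\Sigma Q=\ep^nRy^n+\Sigma\bigl(Q'+R(x^q)\bigr).
\]
When $R\ne0$ the new polynomial has smaller degree than $Q$. By iteration we obtain $Q^\flat$ of degree less than $n$, with $\Sigma Q-\Sigma Q^\flat\in\ep^ny^nK[x]$ and $Q^\flat\in K[x]$ whenever $Q\in K[x]$.

Let $\varphi=Qy^n$. We have $\Sigma h_n=\zeta_A(n)-Z(n)$ and $\ord Z(n)\ge n$, so $\ord\Sigma(Q^\flat-ch_n^\flat)\ge n$. But if $R\ne0$ has degree less than $n$, then $\ord\Sigma R<n$. Indeed, scale $R$ so that it lies in $O[\eta]$ with nonzero reduction, and apply \eqref{small}. Therefore $Q^\flat=ch_n^\flat$. Since $\zeta_A(n)\ne0$ we have $h_n^\flat\ne0$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evaluation}]
Admissible tuples are split by Theorem \ref{orderZ}.

We treat (a) and (b) together, taking $j=1$ in (a). We prove by induction on $r$ that
\begin{equation}\label{structure}
Z(\fs)=\sum_{i=0}^{j-1}Z(s_1,\dots,s_i)\bigl(c_iZ(w-w_i)+T_i\bigr),
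\end{equation}
where $c_i\in K^\times$ and $T_i\in y^{w-w_i}K[x]$ vanishes at $0$. In case (a) this implies $Z(\fs)\in y^wK[x]$.

Cut the indices between $j-1$ and $j$, and write $Z=\left(\begin{smallmatrix}Z'&W\\0&Z''\end{smallmatrix}\right)$. The equation $Z^{[1]}=(1+M)Z$ gives $(Z'^{-1}W)_{ir}=F_i(z_0)-F_i$ for $i<j$, where
\[
F_i=\sum_{d\ge0}\varphi_i^{[d]},\qquad \varphi_i=(Z^{-1})_{i,j-1}^{[1]}\,\sigma(s_j)\,Z_{jr}.
\]
By the induction hypothesis and \eqref{Zrec}, $\varphi_i\in y^{w-w_i}K[x]$. Since $\fs$ is split, $(Z'^{-1}W)_{ir}$ has order at least $w-w_i$. Lemma \ref{depthone} now gives \eqref{structure}, with
\begin{equation}\label{ci}
c_i\,\zeta_A(w-w_i)=\sum_{d\ge r-j}(V_{d+1}^{-1})_{i,j-1}\,S_d(s_j)\,S_{<d}(s_{j+1},\dots,s_r).
\end{equation}
The first term on the right dominates, by \S\ref{sums}, so $c_i\ne0$. Setting $z=0$ in \eqref{structure} proves (a), and then (b).

For (c), put $F_i=\sum_{d\ge0}(\sigma(a)^i)^{[d]}$. Modulo $X^{r+1}$ we have
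\begin{equation}\label{newton}
\sum_{i}Z(\{a\}^i)X^i=\prod_{d\ge0}\frac{1+S_d(a)X}{1+\sigma(a)^{[d]}X}
=\exp\sum_{i=1}^r\frac{(-1)^{i-1}}{i}\bigl(F_i(z_0)-F_i\bigr)X^i ,
\end{equation}
which makes sense because $r<p$. Taking logarithms shows that $\ord(F_i(z_0)-F_i)\ge ia$. Apply Lemma \ref{depthone} and set $z=0$.
\end{proof}

\begin{remark}
If $\sum_{i<n}N_i\le q-1$, then $\Lambda(q^n-\sum N_iq^i)\ge q^n$. Also $\Lambda((q-1)p^m)\ge qp^m$ and $\Lambda(q^3-q^2+q-1)\ge q^2$. These bounds show that all tuples in Theorems 4.4, 4.5, 5.1 and 5.2 of \cite{Chen} are admissible. So their zeta-like property is the case $j=1$ above.
\end{remark}

Here is a family in closed form, with the odd entry in an arbitrary position. The case $m=0$ is an instance of \cite[Theorem 4.4(b)]{Chen}.

\begin{theorem}\label{explicit}
Let $m,n\ge0$ and $1\le a\le q-2$, and let
\[
\fs=\bigl(q-1,(q-1)q,\dots,(q-1)q^{m-1},\ aq^m,\ (q-1)q^{m+1},\dots,(q-1)q^{m+n}\bigr),
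\]
of weight $w$. Then
\[
\zeta_A(\fs)=(-1)^{m+n}\,\frac{\ell_n^{(q-1-a)q^m}}{D_n^{q^{m+1}}}
\sum_{i=0}^m\Bigl(\frac{\ell_{m+n-i}}{\ell_{m-i}}\Bigr)^{q^i}\frac{\tpi^{q^i-1}}{D_i}\,\zeta_A(w+1-q^i).
\]
\end{theorem}

\begin{proof}
As in \cite{CNP}, the recursion \eqref{erec} identifies the coefficient of $\xi^{q^i}$ in $e_d$:
\[
(-1)^iS_{<d}(q-1,\dots,(q-1)q^{i-1})=\frac{\ell_d}{D_i\,\ell_{d-i}^{q^i}}\qquad(d\ge i).
\]
Letting $d\to\infty$ gives $\zeta_A(s_1,\dots,s_i)=(-1)^i\tpi^{q^i-1}/D_i$ for $i\le m$. It also follows that the entries $(V_{d+1}^{-1})_{im}$ are given by the compositional inverse of $e_{d+1}$, which was found in Lemma \ref{CT}:
\[
(V_{d+1}^{-1})_{im}=(-1)^{m-i}\,\ell_d^{-q^m}(\ell_{d+m-i}/\ell_{m-i})^{q^i}.
\]
Further $S_d(aq^m)=\ell_d^{-aq^m}$ and $w-w_i=q^{m+n+1}-(q-1-a)q^m-q^i$. By \eqref{known}, the term of index $d$ in \eqref{ci} is therefore
\[
(-1)^{m+n-i}\,\frac{\ell_n^{(q-1-a)q^m}}{D_n^{q^{m+1}}}\Bigl(\frac{\ell_{m+n-i}}{\ell_{m-i}}\Bigr)^{q^i}S_{d-n}(w-w_i).
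\]
Sum over $d\ge n$ and set $z=0$ in \eqref{structure}.
\end{proof}

\section{Main result on transcendence over the zeta values}\label{converse}

\begin{theorem}\label{main}
For every $q$ and every tuple $\fs$, the following are equivalent.

$(i)$ $\zeta_A(\fs)$ is algebraic over $\cF$.

$(ii)$ $\zeta_A(\fs)$ is a polynomial over $K$ in Carlitz zeta values.

$(iii)$ $\fs$ is split, and either $\fs$ has at most one odd entry or $\fs=\{a\}^r$ with $r<p$.
\end{theorem}

\begin{theorem}\label{prime}
Let $q=p$ be prime. Then $\zeta_A(\fs)$ is a polynomial in Carlitz zeta values if and only if $\fs$ is admissible and either has at most one odd entry or equals $\{a\}^r$ with $r<p$. Every other multizeta value is transcendental over $\cF$.
\end{theorem}

\subsection{A field of functions}
Let $\cM$ be the field of Laurent series in $z$ over $\CC_\infty$ that converge near $0$. Let $\cK\subset\cM$ be the algebraic closure of $\oK(x)$ in $\oK(\!(1/x)\!)$. Put $\tZ(\fs)=Z(\fs)/y^w$ and
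\[
\cE_0=\cK\bigl(\tZ(k):k\text{ odd},\ p\nmid k\bigr),\qquad \cE=\cE_0(y).
\]
Then $\tZ(k)\in\cE_0$ for all $k$, and $\cE$ is stable under $\varphi\mapsto\varphi^{[1]}$. The series $y/\tpi$ and $(\zeta_A(k)-Z(k))/\tpi^k$ have coefficients in $K$. This has two consequences.

First, $\cE\subset\cF(\tpi)(\!(z)\!)$. So if $Z(\fv)$ is algebraic over $\cE$, its constant term $\zeta_A(\fv)$ is algebraic over $\cF$.

Second, by \S\ref{trans}(a), $y$ and the $Z(k)$ with $k$ odd and prime to $p$ are algebraically independent over $\cK$. A \emph{translation} is a $\cK(y)$-automorphism $\tau$ of $\cE$ that adds a constant $\tau_k\in\oK$ to each of these $Z(k)$. Then $\tau Z(k)=Z(k)+\tau_k$ for all odd $k$, with $\tau_{pk}=\tau_k^p$. The functions $\tau\mapsto\tau_k$ for odd $k$ are distinct monomials, so they are linearly independent. Translations commute with each other and with $\varphi\mapsto\varphi^{[1]}$, and they satisfy $(\tau-1)^p=0$.

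An element of $\cM$ fixed by $\varphi\mapsto\varphi^{[1]}$ is constant. Elements of $\cE$, and all the $Z(\fv)$, take values in $\oK$ at $z_d$ for large $d$. By \eqref{Zrec} we deduce, for $Z(s,\fu)\in\cE$ and $\kappa_i\in\oK$, that
\begin{equation}\label{integrate}
(\tau-1)Z(\fu)=\sum\kappa_iZ(\fv_i)\ \Longrightarrow\ (\tau-1)Z(s,\fu)-\sum\kappa_iZ(s,\fv_i)\in\oK .
\end{equation}

The next proposition plays the role of the theorem of \cite{CPY} that a zeta-like tuple has Eulerian tails.

\begin{proposition}\label{lifting}
If $\zeta_A(\fs)$ is algebraic over $\cF$, then each $\tZ_i=\tZ(s_{i+1},\dots,s_r)$ is algebraic over $\cE_0$.
\end{proposition}

\begin{proof}
By \S\ref{trans}(b) there is a weighted homogeneous polynomial $P(X;X_1,\dots,X_n)$ over $\oK$ that vanishes at $(\zeta_A(\fs);\zeta_A(1),\dots,\zeta_A(n))$, and whose leading coefficient $P_0$ in $X$ does not vanish there. Put $F_i=U_{0i}/y^{w_i}$ and $G_k=(\zeta_A(k)-Z(k))/y^k$, and let $R$ be the $\cK$-algebra that they generate. They lie in $K(\!(1/x)\!)$. After multiplication by a power of $1/x$ they satisfy a system as in \S\ref{trans}(c), because $U=U^{[1]}(1+M)$.

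We claim that finitely many elements of $R$ that are linearly independent over $\cK$ have values at $z_d$ that are linearly independent over $\oK$, for large $d$. The field $\oK(\!(1/x)\!)$ is separable over $\oK(x)$, hence regular over $\cK$, so $R$ is geometrically integral. Spread $R$ out over a curve $\operatorname{Spec}B$, where $B\subset\cK$ is finitely generated over $\oK$. All but finitely many fibres are integral of dimension $\dim R$, and the given elements remain independent on them. For large $d$, evaluation at $z_d$ is a $\CC_\infty$-point of such a fibre. By \S\ref{trans}(c) it is a generic point of that fibre. This proves the claim.

Now consider
\[
\Xi=P\Bigl(\sum_iF_i\otimes\tZ_i;\ \bigl(G_k\otimes1+1\otimes\tZ(k)\bigr)_k\Bigr)\in R\otimes_{\cK}\cM .
\]
Write $\Xi=\sum r_\alpha\otimes m_\alpha$, where the $r_\alpha$ are linearly independent and the $m_\alpha$ are polynomials over $\cK$ in the $\tZ_i$ and $\tZ(k)$. Since $UZ=U(z_0)$, we have $\sum r_\alpha m_\alpha=0$ in $\cM$. The values $m_\alpha(z_d)$ are algebraic, so they vanish for large $d$ by the claim. Thus $\Xi=0$. The element obtained in the same way from $P_0$ is nonzero, because its image in $\cM$ is nonzero.

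It follows that $\sum_i\chi(F_i)\tZ_i$ is algebraic over $\cE_0$ for all $\chi$ in a dense open set of $\overline{\cK}$-points of $\operatorname{Spec}R$. It remains to show that the $F_i$ are linearly independent over $\cK$, since then the vectors $(\chi(F_i))_i$ span. For $d\ge0$, the value $U_{0i}(z_d)$ is $\zeta_A(s_1,\dots,s_i)$ plus a $K$-combination of values of lower weight. These values are independent over $\oK$ by \S\ref{trans}(b), and this gives the independence of the $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{evaluation} gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is clear. We prove $(i)\Rightarrow(iii)$ by induction on $r$. The case $r=1$ follows from Theorem \ref{orderZ}.

Let $\fs=(s_1,\fu)$ with $r\ge2$. By Proposition \ref{lifting}, $\fu$ satisfies $(i)$, hence $(iii)$. By \eqref{structure} and \eqref{newton}, $\tZ(\fu)$ is a polynomial over $K[x]$ in the $\tZ(k)$.

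\smallskip
\noindent\textbf{Step 1. We may assume that $\tZ(\fs)$ is a polynomial over $\cK$ in the $\tZ(k)$.}
Let $Q$ be the monic minimal polynomial of $Z(\fs)$ over $\cE$, and put $b=\sigma(s_1)Z(\fu)\in\cE$. By \eqref{Zrec}, $Q^{[1]}(X+b)=Q(X)$. So the polynomial whose roots are the differences of the roots of $Q$ is fixed by $[1]$, and these differences lie in $\oK$. Their quotients by $y^w$ are algebraic over $\cE_0$, by Proposition \ref{lifting}. Since $y$ is transcendental over $\cE_0$, the differences are zero. Thus $Z(p^e\fs)=Z(\fs)^{p^e}\in\cE$ for some $e$. Replacing $\fs$ by $p^e\fs$, we assume that $Z(\fs)\in\cE$, and then $\tZ(\fs)\in\cE_0$.

View $Z(\fs)$ as a rational function over $\cK(y)$ in the independent $Z(k)$. Let $D$ be its denominator, scaled so that one monomial of top degree has coefficient $1$. Since $b$ is a polynomial, \eqref{Zrec} shows that $D$ divides $D^{[1]}$. Comparing top degree terms gives $D^{[1]}=D$. So $D$ is constant, as required.

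\smallskip
\noindent\textbf{Step 2. We have $\ord Z(\fs)\ge w$.}
Equation \eqref{Zrec} can be written
\[
\bigl(\tZ(\fs)/\ep^w\bigr)^{[1]}=\tZ(\fs)+h_{s_1}\tZ(\fu).
\]
Suppose that $\tZ(\fu)$ is regular at all the points $z_{-n}$, $n\ge1$. Then this equation shows that three conditions are equivalent: $\ord Z(\fs)\ge w$; $\tZ(\fs)$ is regular at one of these points; $\tZ(\fs)$ is regular at all of them.

In depth one, this shows that every $\tZ(k)$ is regular at these points. Hence so is our $\tZ(\fu)$. By Step 1, $\tZ(\fs)$ is integral over the ring generated by the $\tZ(k)$ and $\oK[x,1/g]$, for some nonzero $g\in\oK[x]$. The integral equation holds throughout $0<|z|<1$. So $\tZ(\fs)$ is regular at $z_{-n}$ for large $n$, and $\ord Z(\fs)\ge w$.

\smallskip
\noindent\textbf{Step 3. The odd entries.}
If all entries of $\fu$ are even, then $(iii)$ is proved. Two cases remain.

\emph{Case 1: $\fu$ has exactly one odd entry, say $s_j$.} By \eqref{structure} for $\fu$ and \eqref{integrate}, there are $c_i\ne0$ with
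\[
(\tau-1)Z(\fs)\equiv\sum_{i=1}^{j-1}c_i\,\tau_{w-w_i}\,Z(s_1,\dots,s_i)\pmod{\oK}.
\]
Varying $\tau$, we find that $Z(s_1,\dots,s_i)\in\cE$ for $i<j$. By induction these tuples satisfy $(iii)$. If $s_1$ is even, then so does $\fs$.

Let $s_1$ be odd. By \eqref{structure}, $(\tau'-1)Z(s_1,\dots,s_i)=c_i'\tau'_{w_i}$ with $c_i'\ne0$. So
\[
(\tau'-1)(\tau-1)Z(\fs)=\sum_{i=1}^{j-1}c_ic_i'\,\tau'_{w_i}\tau_{w-w_i}.
\]
This is symmetric in $\tau$ and $\tau'$, so the sets $\{w_i\}$ and $\{w-w_i\}$ coincide. Their least elements give $s_1=s_j+\dots+s_r$. If $j<r$, then $s_r$ is even and $w>2s_r$, contrary to Step 2 and Lemma \ref{upper}. So $j=r$ and $s_1=s_r$. If $r>2$, then Lemma \ref{upper} for the split tuple $(s_1,s_2)$ gives $s_2\ge(q-1)s_1$. Then $w>qs_r$, again a contradiction. Hence $\fs=\{s_1\}^2$.

\emph{Case 2: $\fu=\{a\}^{r-1}$ with $a$ odd and $2\le r-1<p$.} Let $\tau$ move only the generator of which $Z(a)$ is a power. It fixes $Z(ia)$ for $1<i<p$. By \eqref{newton},
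\begin{equation}\label{divided}
\tau Z(\{a\}^n)=\sum_{i=0}^n\frac{\tau_a^i}{i!}\,Z(\{a\}^{n-i})\qquad(n<r).
\end{equation}
Applying \eqref{integrate} and varying $\tau_a$, we get $Z(s_1,\{a\}^{r-2})\in\cE$. So this tuple satisfies $(iii)$. Thus either $s_1=a$, or $r=3$ and $s_1$ is even.

In the latter situation \eqref{divided} holds for every translation, up to a constant. So \eqref{integrate}, together with \eqref{structure} for $(s_1,a)$, gives
\[
(\tau'-1)(\tau-1)Z(s_1,a,a)=\tau_a\bigl(c_0\tau'_{s_1+a}+c_1\tau_a'Z(s_1)\bigr),\qquad c_0\ne0 .
\]
This is not symmetric in $\tau$ and $\tau'$, a contradiction.

We are left with $\fs=\{a\}^r$, where $a$ is odd and $r\le p$. It is split by Step 2. Take $\tau$ as in \eqref{divided}, with $\tau_a\ne0$. For $1\le n\le r$, \eqref{divided} and \eqref{integrate} show that $\tau-1$ sends $Z(\{a\}^n)$ to $\tau_aZ(\{a\}^{n-1})$ plus a $\oK$-combination of the $Z(\{a\}^i)$ with $i<n-1$. Hence $(\tau-1)^rZ(\fs)=\tau_a^r\ne0$, and so $r<p$.
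\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
By Theorems \ref{evaluation} and \ref{main}, it suffices to show that a split tuple is admissible. Theorem \ref{orderZ} gives the inequalities $w_k\le N_{k-j}(s_j)$ when $k=r$ and when one of $s_{k+1},\dots,s_r$ is odd. It remains to pass from $k$ to $k-1$ when $s_k$ is even.

The inequalities for $k$, Theorem \ref{orderZ} and Lemma \ref{upper} give $w_k\le qs_k/(q-1)$. So $w_{k-1}\le w_k/q$ and $w_{k-1}\le s_k$. Let $j<k$ and $\Lambda=q^{k-j}\Lambda(s_j)$. From
\[
s_j+s_k\le w_k\le N_{k-j}(s_j)<s_j+\Lambda
\]
we get $s_j\le s_k<\Lambda$. Hence $N_{k-j}(s_j)=\Lambda$, and $w_{k-1}\le\Lambda/q\le N_{k-1-j}(s_j)$.
\end{proof}

\begin{remark}\label{four}
Theorem \ref{prime} does not extend to all $q$. For $q=4$, the formulas of \cite[\S5]{LRT} give
\[
S_d(11)=\frac{\ell_{d+1}}{\ell_1\ell_d^{12}},\qquad
S_{<d+1}(9)=\frac{\ell_{d+1}^3}{\ell_1^3\ell_d^{12}},\qquad
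S_d(20)=S_d(10)^2=\frac{\ell_{d+1}^4}{\ell_1^4\ell_d^{24}} .
\]
The product of the first two is the third. Summing over $d$, we obtain
\[
\zeta_A(9,11)=\zeta_A(9)\zeta_A(11)-\zeta_A(20).
\]
But $N_0(11)=16<20$. So $(9,11)$ is split and not admissible.
\end{remark}

\end{document}
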